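\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\title[A nonlinear Poisson formula]{A nonlinear Poisson formula for\\ semilinear elliptic equations with a Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor and at every point, the size of every positive solution of
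\[-\Delta u-\frac{\mu}{x_1^2}u+u^p=0\quad\text{in}\quad\mathbb R^n_+,\]
for all $p>1$ and $\mu<1/4$. The solution is comparable to a dyadic Poisson sum in which the boundary mass of each cube is replaced by an effective mass. The effective masses are computed from the boundary trace by an explicit recursion, and every nonzero solution of the recursion corresponds to a solution of the equation. This describes all possible nonuniform boundary behaviors and gives a necessary and sufficient test for each of the characteristic rates at each boundary point. The formula appears to be new even for $\mu=0$. We prove it in uniform domains, for a class of potentials of Hardy type.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $p>1$ and $-\infty<\mu<1/4$. This paper is about the size of the positive solutions of
\begin{equation*}\tag{$P_\mu$}\label{P}
-\Delta u-\frac{\mu}{x_1^2}u+u^p=0\quad\text{in }\R^n_+=\{x_1>0\},
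\end{equation*}
and of the corresponding equation in a domain $\Omega$, where $x_1$ is replaced by $\delta(x)=\dist(x,\partial\Omega)$. Put
\[
\alpha_\pm=\frac12\pm\sqrt{\frac14-\mu},\qquad \beta=\frac2{p-1},\qquad \kappa=\beta-(n-2+\alpha_+).
\]
Three rates compete at the boundary: the linear rates $x_1^{\alpha_+}$ and $x_1^{\alpha_-}$, and the Keller--Osserman rate $x_1^{-\beta}$. A point at which the last one is reached nontangentially is called a \emph{strong singularity}. There are two critical exponents,
\[
p_c=1+\frac2{n-2+\alpha_+},\qquad
p_{KO}=\begin{cases}+\infty&\text{if }\mu\ge0,\\ 1-2/\alpha_-&\text{if }\mu<0.\end{cases}
\]

Bandle, Marcus and Moroz \cite{BMM} asked whether one solution can follow different rates on different parts of the boundary. They constructed separable solutions of this kind. For $p<p_c$ and a closed set $F\subset\partial\R^n_+$ they also found a solution with
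\begin{equation}\label{e-BMM}
u(x)\asymp x_1^{\alpha_+}\dist(x,F)^{-\alpha_+-\beta}\quad\text{in }\R^n_+,
\end{equation}
and they noted that this may fail for $p\ge p_c$. Here $f\asymp g$ means that $c\,g\le f\le Cg$ with positive constants. Behind these examples lies a general problem. Given arbitrary boundary data, how large is the solution at a given point, and which mixtures of rates can occur?

The theory of boundary traces does not answer this. For $\mu=0$ in a smooth domain, Mselati \cite{Ms}, Dynkin \cite{Dy} and Marcus \cite{Ma} proved that a positive solution is determined by its fine trace, but this does not say how large it is. Two-sided capacitary estimates for the maximal solution vanishing off a compact set were obtained in that setting by Marcus and V\'eron \cite{MV}; see \cite{DL,La} for interior singular sets. For Hardy potentials, solvability with measure data and removability are studied in \cite{GkVe,MN,MM}. For general data there is the lower bound of Grigor'yan and Verbitsky \cite{GrVe}, which is void when the $p$-th power of the Poisson integral has infinite Green potential. To our knowledge no two-sided estimate valid for all data is available, even for the Laplacian in a half-space. Our aim is to prove one. Its form recalls the Wolff potential estimate of Kilpel\"ainen and Mal\'y \cite{KM}.

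Let $\D$ be the family of dyadic cubes $\prod_i[a_i,a_i+\ell)$ of $\R^n$ that meet $\partial\R^n_+$. For $Q\in\D$ we denote by $\ell_Q$ its side, and by $MQ$ the concentric cube of side $M\ell_Q$. The \emph{children} $Q'$ of $Q$ are the cubes of $\D$ of side $\ell_Q/2$ contained in $Q$. For a finite positive measure $\nu$ on $\partial\R^n_+$ and a function $m:\D\to[0,\infty)$ set
\[
K\nu(x)=\int\frac{x_1^{\alpha_+}}{|x-y|^{n-2+2\alpha_+}}\,d\nu(y),\qquad
W[m](x)=x_1^{\alpha_+}\sum_{Q\in\D:\;x\in3Q}\frac{m(Q)}{\ell_Q^{\,n-2+2\alpha_+}}.
\]
The function $K\nu$ solves the linear equation, and $K\nu\asymp W[\nu]$. We shall show that the whole effect of the absorption is to replace the additive law $\nu(Q)=\sum\nu(Q')$ by
\begin{equation*}\tag{$R$}\label{R}
m(Q)^{1-p}=\Big(\sum_{Q'\text{ child of }Q}m(Q')\Big)^{1-p}+\rho_Q,\qquad\text{where }\rho_Q=\ell_Q^{\kappa(p-1)}
\end{equation*}
and $0^{1-p}=\infty$. Start with the values $\nu(Q)$ on the cubes of side $2^{-k}$ and apply \eqref{R} upwards. The result decreases as $k\to\infty$. We call the limit $m_\nu(Q)$ the \emph{effective mass} of $\nu$ in $Q$.

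Let $u_\nu$ be the largest nonnegative solution of \eqref{P} below $K\nu$. The measure $\nu$ is \emph{good} if $u_\nu+G[u_\nu^p]=K\nu$, where $G$ is the Green operator. In that case $u_\nu$ is the moderate solution with boundary trace $\nu$. For an arbitrary positive solution $u$ put
\[
\T(u)=\{\nu\text{ finite and good}:\ u_\nu\le u\},\qquad m_u(Q)=\sup_{\nu\in\T(u)}m_\nu(Q).
\]
As in the theory of the fine trace \cite{Dy}, the family $\T(u)$ records the boundary data of $u$, finite or infinite. Our main result is the following.

\begin{theorem}\label{t-main}
Let $-\infty<\mu<1/4$ and $p>1$.

(i) For every finite positive measure $\nu$ on $\partial\R^n_+$ we have $u_\nu\asymp W[m_\nu]$ in $\R^n_+$.

(ii) For every positive solution $u$ of \eqref{P} the function $m_u$ satisfies \eqref{R}, and
\[
u(x)\asymp x_1^{\alpha_+}\sum_{Q\in\D:\;x\in3Q}\frac{m_u(Q)}{\ell_Q^{\,n-2+2\alpha_+}}\qquad\forall x\in\R^n_+ .
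\]
The constants depend only on $n$, $\mu$ and $p$.
\end{theorem}

\begin{remark}
By monotone convergence, (i) applies to infinite data as well: if $\nu_j$ increases, then $\lim u_{\nu_j}\asymp W[\lim m_{\nu_j}]$. For $p<p_c$ one has simply $m_\nu(Q)\asymp\min\{\nu(Q),\ell_Q^{-\kappa}\}$. For $p_c\le p<p_{KO}$ the effective mass depends on the distribution of $\nu$ at all smaller scales. See Examples \ref{ex-1} and \ref{ex-2}.
\end{remark}

The recursion is the only restriction on the size of a solution.

\begin{theorem}\label{t-conv}
A positive function on $\R^n_+$ is comparable to a solution of \eqref{P} if and only if it is comparable to $W[m]$ for some nonzero solution $m:\D\to[0,\infty)$ of \eqref{R}. Such $m$ exist if and only if $p<p_{KO}$.
\end{theorem}

The solutions of \eqref{R} are easy to list. The value $m(Q)$ fixes the total mass of the children. This total may be shared among them in any way that respects $\ell_{Q'}^\kappa m(Q')\le a_*$, with the constant $a_*$ given in \eqref{e-astar}. Theorem \ref{t-conv} thus answers the question of \cite{BMM} completely, up to bounded factors.

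Next we look at a single boundary point $y=(0,\xi)$. For $k\in\mathbb Z$ put
\[
a_k(y)=2^{-k\kappa}\sum_{\ell_Q=2^{-k},\ y\in3Q}m_u(Q).
\]

\begin{theorem}\label{t-point}
Let $u$ be a positive solution of \eqref{P} and $y=(0,\xi)$.

(i) $u(t,\xi)\asymp t^{\alpha_+}$ as $t\to0$ if and only if $\sum_{k\ge0}2^{k(\alpha_++\beta)}a_k(y)<\infty$.

(ii) Let $-\alpha_+<\gamma\le\beta$. Then $u(t,\xi)\asymp t^{-\gamma}$ as $t\to0$ if and only if $a_k(y)\asymp2^{-k(\beta-\gamma)}$ as $k\to\infty$.

In particular, $y$ is a strong singularity of $u$ if and only if $\liminf_{k\to\infty}a_k(y)>0$.
\end{theorem}

Finally we decide for which sets \eqref{e-BMM} can hold. Let $p'=p/(p-1)$ and $s=(\beta+\alpha_-)/p'$. Denote by $C_{s,p'}$ the Bessel capacity in $\R^{n-1}=\partial\R^n_+$, and set
\[
W_F(x)=x_1^{\alpha_+}\sum_{Q\in\D:\;x\in3Q}\ell_Q^{-\alpha_+-\beta}\,C_{s,p'}\big(\ell_Q^{-1}(F\cap Q)\big).
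\]

\begin{theorem}\label{t-closed}
Let $1<p<p_{KO}$ and let $F\subset\partial\R^n_+$ be closed and nonempty.

(i) There is a nonnegative solution $u_F\asymp W_F$. If a positive solution $u$ satisfies $x_1^{-\alpha_-}u(x)\to0$ as $x\to y$ for every $y\in\partial\R^n_+\setminus F$, then $u\le CW_F$.

(ii) A solution satisfying \eqref{e-BMM} exists if and only if
\[
\inf_{y\in F,\ r>0}C_{s,p'}\big(r^{-1}(F\cap B_r(y))\big)>0 .
\]
\end{theorem}

For $\mu=0$, part (i) is the half-space form of the estimate in \cite{MV}.

The proof of Theorem \ref{t-main} makes no use of the symmetries of the half-space, and we give it in uniform domains (Theorem \ref{t-general}). This covers the potential $\mu/\delta^2$ in bounded $C^2$ domains for all $\mu$ below the Hardy constant. It also covers all $\mu\le0$, and so the Laplacian, in bounded Lipschitz domains. In both cases $p>1$ is arbitrary.

Two ideas are borrowed. We regard $u$ as a solution of a linear equation with the additional potential $u^{p-1}$ and apply Ancona's theory to it, as Marcus did in \cite{Ma}; see also \cite{AM}. The law \eqref{R} is the series--parallel rule for nonlinear capacities on trees, cf. \cite{ARSW,BP}. The main step is to extract from the linear representation of $u$, on each cube, boundary data whose Wolff potential is bounded by a universal constant.

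In Section \ref{s-lin} we state the general theorem and collect the linear estimates. Section \ref{s-mass} deals with the effective masses. The lower and upper bounds are proved in Sections \ref{s-low} and \ref{s-up}, and Theorems \ref{t-conv}--\ref{t-closed} in Section \ref{s-appl}.

\section{$\L$-harmonics in uniform domains}\label{s-lin}

\subsection{Assumptions and known results}
Let $\Omega\subsetneq\R^n$ be a domain, $V$ a measurable function and $\L=\Delta+V$. We consider
\begin{equation*}\tag{$P_V$}\label{PV}
-\L u+u^p=0\quad\text{in }\Omega.
\end{equation*}
Solutions and subsolutions are continuous, and are understood in the sense of distributions. We assume that the following holds with some $A\ge1$.
\begin{itemize}
\item[(U)] $\Omega$ is \emph{uniform}: any $x,z\in\Omega$ are joined by a curve of length at most $A|x-z|$, each point $a$ of which lies within arclength $A\delta(a)$ of one of the endpoints.
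\item[(V)] $|V|\le A\delta^{-2}$, and $\int(|\nabla\varphi|^2-V\varphi^2)\ge A^{-1}\int\varphi^2\delta^{-2}$ for all $\varphi\in C_c^\infty(\Omega)$.
\end{itemize}
Let $d_\Omega$ be the distance of the metric $|dx|/\delta$. By \cite{GO}, its geodesics have the property in (U) with a constant $C(A)$, and
\[d_\Omega(x,z)\le C+C\log\Big(1+\frac{|x-z|}{\min\{\delta(x),\delta(z)\}}\Big).\]
By \cite{BHK,HSX}, $(\Omega,d_\Omega)$ is Gromov hyperbolic. Its boundary is $\partial\Omega$, together with $\infty$ if $\Omega$ is unbounded.

After smoothing $\delta$, the operator $\delta^2\L$ is the Laplace--Beltrami operator of this metric plus bounded lower order terms, and (V) makes it weakly coercive. Hence Ancona's theory applies, see \cite{An1} and \cite[Chapter V]{An2}. To state it, let $G(x,z)$ be the Green function of $-\L$. Put $\Gamma(x,z)=G(x,z)$ if $d_\Omega(x,z)\ge1$, and $\Gamma(x,z)=(\delta(x)\delta(z))^{1-n/2}$ otherwise. Then, with constants depending only on $n$ and $A$:
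\begin{itemize}
\item[(A1)] For $d_\Omega(x,z)\le2$, $G(x,z)$ is comparable to $|x-z|^{2-n}$ if $n\ge3$, and to $\log(2+\delta(x)/|x-z|)$ if $n=2$. In particular $G\ge c\,\Gamma$, and $\Gamma$ satisfies Harnack's inequality in each variable on $d_\Omega$-balls of radius one.
\item[(A2)] $\Gamma(x,z)\asymp\delta(a)^{n-2}\Gamma(x,a)\Gamma(a,z)$ whenever $a$ lies on a geodesic from $x$ to $z$.
\item[(A3)] The Martin compactification for $\L$ is the Gromov compactification, and all its boundary points are minimal.
\end{itemize}
We shall often use the fact that an $\L$-subharmonic function lying below a finite Green potential is nonpositive.

If $\Omega$ is unbounded, let $h$ be the Martin kernel with pole at $\infty$, let $x_0\in\Omega$ be arbitrary, and put $\ell_*=\infty$. If $\Omega$ is bounded, let $x_0$ maximize $\delta$, let $h$ be the Green potential of the indicator of $B_{\delta(x_0)/2}(x_0)$, and let $\ell_*$ be the least power of $2$ larger than $\operatorname{diam}\Omega$. In both cases $h$ is positive and $\L$-superharmonic, and satisfies Harnack's inequality.

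Now $\D$ denotes the family of dyadic cubes of side at most $\ell_*$ that meet $\partial\Omega$. By (U), for $Q\in\D$ there is $x_Q\in\Omega$ within distance $\ell_Q/2$ of $Q\cap\partial\Omega$ such that $\delta(x_Q)\ge c\ell_Q$. The balls $B_Q=B_{\delta(x_Q)/2}(x_Q)\subset3Q$ have bounded overlap. Fix numbers $h_Q\asymp h(x_Q)$ and put
\[
\omega_Q=h_Q^2\ell_Q^{n-2},\qquad \chi_Q=h_Q^{p-1}\ell_Q^2,\qquad \rho_Q=\chi_Q\,\omega_Q^{1-p},\qquad
W[m](x)=h(x)\sum_{Q\in\D:\;x\in3Q}\frac{m(Q)}{\omega_Q}.
\]
For $x\in\overline\Omega$ and $r>0$ let $\omega(x,r)=\omega_Q$ and $\chi(x,r)=\chi_Q$, where $Q\in\D$ is the largest cube of side at most $r$ containing a fixed boundary point nearest to $x$. We use this notation only for $c\delta(x)\le r\le C\ell_*$. By Harnack's inequality, $\omega(x,r)\asymp\omega_R$ and $\chi(x,r)\asymp\chi_R$ whenever $\ell_R\asymp r$ and $\dist(x,R)\le Cr$.

\subsection{Green and Martin kernels}
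The next two lemmas are consequences of (A1) and (A2) of a familiar kind. Put $r(x,z)=|x-z|+\delta(x)+\delta(z)$.

\begin{lemma}\label{l-green}
For $x,z\in\Omega$,
\begin{equation}\label{e-green}
\Gamma(x,z)\asymp\frac{h(x)h(z)}{\omega(x,r(x,z))}.
\end{equation}
In particular, with constants depending also on $M$,
\begin{equation}\label{e-green2}
\Gamma(x,x_Q)\asymp\frac{h(x)}{h_Q\ell_Q^{n-2}}\qquad\forall x\in\Omega\cap MQ.
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{e-green2} first. Let $z_0=x_0$ if $\Omega$ is bounded, and let $z_0$ be very far from $Q$ otherwise. A geodesic from $x$ to $z_0$ contains a point $a$ with $\delta(a)\ge c\ell_Q$ and $|a-x|\le2\ell_Q$. Indeed, if its length is at least $2\ell_Q$, take the point at arclength $\ell_Q$ from $x$; otherwise take $a=x_0$. Then $d_\Omega(a,x_Q)\le C$, and (A2) gives $\Gamma(x,z_0)/\Gamma(x_Q,z_0)\asymp\ell_Q^{n-2}\Gamma(x,x_Q)$. The left side is comparable to $h(x)/h_Q$, after letting $z_0\to\infty$ in the unbounded case.

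Given $x$ and $z$, let $Q$ be the cube that defines $\omega(x,r(x,z))$. Among the endpoints and the midpoint of a geodesic from $x$ to $z$ there is a point $a$ with $\delta(a)\ge c\,r(x,z)$. Then $d_\Omega(a,x_Q)\le C$, and \eqref{e-green} follows from (A2) and \eqref{e-green2}.
\end{proof}

\begin{lemma}\label{l-growth}
There is $\tau=\tau(n,A)>0$ such that for all cubes $R\subset Q$ of $\D$,
\begin{equation}\label{e-growth}
\int_{\Omega\cap MQ}\frac{h^2}{\delta^2}\,dz\le C_M\,\omega_Q,\qquad \omega_R\le C\Big(\frac{\ell_R}{\ell_Q}\Big)^\tau\omega_Q .
\end{equation}
\end{lemma}

\begin{proof}
The potential $V+(2A)^{-1}\delta^{-2}$ satisfies (V) with the constant $2A$. Let $G^+\ge G$ be its Green function and let $b\in\partial B_Q$. By the resolvent identity and (A1),
\[
\frac1{2A}\int_\Omega G(x_Q,z)G(z,b)\,\delta(z)^{-2}dz\le G^+(x_Q,b)\le C\ell_Q^{2-n}.
\]
Together with \eqref{e-green2} this is the first inequality. Integrating only over the balls $B_R$, we see that $S_Q:=\sum_{R\subset Q}\omega_R\le C\omega_Q$. Hence $S_{Q'}\le S_Q-\omega_Q\le(1-C^{-1})S_Q$ for each child $Q'$. Iteration gives the second inequality.
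\end{proof}

By \eqref{e-green} and (A3), the Martin kernel can be multiplied by a Borel function of $y\in\partial\Omega$ so that
\begin{equation}\label{e-martin}
K_y(x)=K(x,y)\asymp\frac{h(x)}{\omega(y,|x-y|)}\asymp h(x)\sum_{Q\in\D:\;y\in Q,\ x\in3Q}\frac1{\omega_Q}.
\end{equation}
The last relation follows from \eqref{e-growth}. We fix such a normalization and write $K\nu=\int K_y\,d\nu(y)$, so that $K\nu\asymp W[\nu]$. All measures below are positive. By (A3), every nonnegative $\L$-harmonic has a unique representation $K\nu+c_\infty h$, where $\nu$ is a Radon measure on $\partial\Omega$, $c_\infty\ge0$, and $c_\infty=0$ if $\Omega$ is bounded. Consequently the nonnegative $\L$-harmonics below $K\nu$ are the functions $K\lambda$ with $\lambda\le\nu$.

\subsection{The general theorem}
Our last assumption says that $h$ stays strictly below the Keller--Osserman rate.
\begin{itemize}
\item[(H)] There is $\theta>0$ such that $\chi_R\le A(\ell_R/\ell_Q)^\theta\chi_Q$ for all cubes $R\subset Q$ of $\D$.
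\end{itemize}
The objects $m_\nu$, $u_\nu$, $\T(u)$ and $m_u$ are defined as in the Introduction, with the present $K$ and $\rho_Q$. From now on constants depend only on $n,p,A,\theta$ and on the constants in the normalizations of $h_Q$ and $K$.

\begin{theorem}\label{t-general}
Assume {\rm(U)}, {\rm(V)} and {\rm(H)}. Then $u_\nu\asymp W[m_\nu]$ in $\Omega$ for every finite measure $\nu$ on $\partial\Omega$. For every positive solution $u$ of \eqref{PV}, the function $m_u$ satisfies \eqref{R} and $u\asymp W[m_u]$ in $\Omega$.
\end{theorem}

For \eqref{P}, condition (V) is Hardy's inequality. The Martin kernels are $h=x_1^{\alpha_+}$ and $x_1^{\alpha_+}|x-y|^{-(n-2+2\alpha_+)}$, see \cite{BMM}. With $h_Q=\ell_Q^{\alpha_+}$ we get $\rho_Q=\ell_Q^{\kappa(p-1)}$, and (H) is obvious. So Theorem \ref{t-main} is a special case of Theorem \ref{t-general}.

\begin{remark}
Given (U) and (V), condition (H) holds in each of the following cases.

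(a) $\Omega$ is a bounded $C^2$ domain and $V=\mu/\delta^2$. Then $h\asymp\delta^{\alpha_+}$, see \cite{MN,MM}, and $\omega_Q$, $\rho_Q$ may be taken as in the half-space.

(b) $(n-2)p\le n+2$. Use \eqref{e-growth} and $\chi_Q=\omega_Q^{(p-1)/2}\ell_Q^{2-(n-2)(p-1)/2}$.

(c) $V\le0$. By (b) we may assume $n\ge3$. Then $G\le C|x-z|^{2-n}$, so $h_R\le Ch_Q$ by \eqref{e-green2}.

Some condition of this kind is needed. A nonzero sum $W[m]$ is bounded below by a multiple of $h$ on bounded sets, whereas every solution is $O(\delta^{-\beta})$.
\end{remark}

We close the section with the estimate that controls the absorption.

\begin{lemma}\label{l-int}
Let $\epsilon=\theta/2$. For $Q\in\D$ and $x\in\Omega$,
\begin{equation}\label{e-int}
G\Big[\one_{MQ}\,h^p\Big(\frac{\ell_Q}\delta\Big)^\epsilon\Big](x)\le C_M\,\frac{\chi_Q\,\omega_Q\,h(x)}{\omega(x,\ell_Q+\dist(x,Q))}.
\end{equation}
If $\lambda$ is a measure, $\mathcal G\subset\D$ and $\Psi=h\sum_{Q\in\mathcal G}\lambda(Q)\omega_Q^{-1}\one_{3Q}$, then
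\begin{equation}\label{e-wolff}
G[\Psi^p](x)\le Ch(x)\sum_{Q\in\mathcal G}\frac{\rho_Q\,\lambda(Q)^p}{\omega(x,\ell_Q+\dist(x,Q))}.
\end{equation}
\end{lemma}

\begin{proof}
By (H) we have $h^{p-1}\delta^2\le C(\delta/\ell_Q)^\theta\chi_Q$ in $\Omega\cap MQ$. So the left side of \eqref{e-int} is at most
\[
C\chi_Q\int_{\Omega\cap MQ}G(x,z)\,\frac{h(z)}{\delta(z)^2}\Big(\frac{\delta(z)}{\ell_Q}\Big)^\epsilon dz .
\]
If $\dist(x,Q)$ exceeds a large multiple of $M\ell_Q$, then $G=\Gamma$ and $r(x,z)\asymp\dist(x,Q)$ in this integral, and \eqref{e-int} follows from \eqref{e-green} and \eqref{e-growth}. Otherwise cover $\Omega\cap MQ$ by $E_0=\{z:d_\Omega(x,z)<1\}$ and the sets
\[
E_j=\{z\notin E_0:\ 2^{j-1}\delta(x)\le r(x,z)<2^j\delta(x)\},\qquad j\ge1,\quad 2^j\delta(x)\le C\ell_Q .
\]
On $E_j$ we have $\delta\le C2^j\delta(x)$. Moreover $\int_{E_j}G(x,z)h\delta^{-2}dz\le Ch(x)$, by (A1) for $j=0$ and by \eqref{e-green}, \eqref{e-growth} for $j\ge1$. Summing the geometric series we bound the integral by $Ch(x)$, as required.

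A point $z$ lies in $3Q$ for at most $3^n$ cubes of each size, and only if $\ell_Q\ge c\delta(z)$. H\"older's inequality therefore gives
\[
\Psi^p\le Ch^p\sum_{Q\in\mathcal G}\Big(\frac{\lambda(Q)}{\omega_Q}\Big)^p\Big(\frac{\ell_Q}\delta\Big)^\epsilon\one_{3Q},
\]
and \eqref{e-wolff} follows from \eqref{e-int}.
\end{proof}

\section{Construction of the effective masses}\label{s-mass}

The recursion \eqref{R} reads $m(Q)=\Phi_Q\big(\sum m(Q')\big)$, where
\[
\Phi_Q(t)=t\,(1+\rho_Qt^{p-1})^{-\frac1{p-1}}.
\]
This function is increasing and concave, and
\begin{equation}\label{e-Phi}
t-\frac{\rho_Q\,t^p}{p-1}\le\Phi_Q(t)\le\min\big\{t,\ \rho_Q^{-\frac1{p-1}}\big\}.
\end{equation}
Let $\nu$ be a finite measure. Put $m^k(Q)=\nu(Q)$ if $\ell_Q=2^{-k}$, and define $m^k$ on larger cubes by \eqref{R}. By \eqref{e-Phi}, $m^{k+1}\le m^k\le\nu$. So $m_\nu=\lim m^k$ exists, satisfies \eqref{R} and increases with $\nu$. We relate it to the dyadic Wolff energy
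\[
\E_Q(\lambda)=\sum_{R\in\D,\ R\subset Q}\rho_R\,\lambda(R)^p .
\]

\begin{lemma}\label{l-tree}
Let $Q\in\D$.

(i) If $\lambda$ is finite and $\E_Q(\lambda)\le B\lambda(Q)$, then $m_\lambda(Q)\ge c(B,p)\lambda(Q)$.

(ii) For every finite $\nu$ there is a measure $\lambda\le\nu$ carried by $Q$ such that
\[
\lambda(Q)=m_\nu(Q),\qquad \E_Q(\lambda)\le\lambda(Q),\qquad \lambda(R)\le m_\nu(R)\quad\text{for all }R\subset Q.
\]
\end{lemma}

\begin{proof}
(i) By \eqref{e-Phi} and induction, $m_\lambda(Q)\ge\lambda(Q)-\E_Q(\lambda)/(p-1)$ for every finite $\lambda$. Apply this to $t\lambda$ with a small $t=t(B,p)\le1$.

(ii) Fix $k$ with $2^{-k}<\ell_Q$. Put $\vartheta_Q=1$. If $R\subset Q$ has side larger than $2^{-k}$, let $t_R$ be the sum of $m^k$ over its children, and set for each child $R'$
\[
\vartheta_{R'}=\vartheta_R\,(1+\rho_Rt_R^{p-1})^{-\frac1{p-1}}.
\]
Let $\lambda_k$ be the measure on $Q$ that equals $\vartheta_R\nu$ on each $R\subset Q$ of side $2^{-k}$. Upward induction gives $\lambda_k(R)=\vartheta_Rm^k(R)$ whenever $R\subset Q$ and $\ell_R\ge2^{-k}$. It follows that
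\[
\rho_R\,\lambda_k(R)^{p-1}=\vartheta_R^{p-1}-\vartheta_{R'}^{p-1}\qquad\text{if }\ell_R>2^{-k}.
\]
Along the cubes that contain a given boundary point the right side telescopes, and its sum is at most $1$. Integration with respect to $\lambda_k$ yields $\sum_{R\subset Q,\ \ell_R>2^{-k}}\rho_R\lambda_k(R)^p\le\lambda_k(Q)$. The densities $d\lambda_k/d\nu\in[0,1]$ converge weakly$^*$ in $L^\infty(\nu)$ along a subsequence. The limit measure satisfies $\lambda(R)=\lim\lambda_k(R)$ for each $R$, and so has the stated properties.
\end{proof}

\begin{example}\label{ex-1}
Consider \eqref{P} with $p<p_c$, that is $\kappa>0$. Then $\E_Q(\lambda)\le C\rho_Q\lambda(Q)^p$. Apply Lemma \ref{l-tree}(i) to the multiple of $\nu|_Q$ that has mass $\min\{\nu(Q),\ell_Q^{-\kappa}\}$. Together with \eqref{e-Phi} this gives $m_\nu(Q)\asymp\min\{\nu(Q),\ell_Q^{-\kappa}\}$.
\end{example}

\begin{example}\label{ex-2}
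Consider \eqref{P} with any $p>1$. Suppose that for each $j\ge0$ the mass $\nu(Q)$ is shared equally by $N_j$ cubes of side $2^{-j}\ell_Q$. Then \eqref{R} can be summed:
\begin{equation}\label{e-sym}
m_\nu(Q)^{1-p}=\nu(Q)^{1-p}+\ell_Q^{\kappa(p-1)}\sum_{j\ge0}\big(2^{j\kappa}N_j\big)^{1-p}.
\end{equation}
For a Dirac mass $N_j=1$, and the series converges exactly when $p<p_c$. For Lebesgue measure $N_j=2^{j(n-1)}$. Since $\kappa+n-1=\beta+\alpha_-$, the series then converges exactly when $p<p_{KO}$.
\end{example}

\section{Moderate solutions and the lower bound}\label{s-low}

Let $\Omega_j\Subset\Omega$ be an exhaustion by smooth domains. By (V), the Dirichlet problem for \eqref{PV} in $\Omega_j$ with nonnegative continuous data is uniquely solvable and obeys the comparison principle. For finite $\nu$, the solutions with data $K\nu$ decrease to a solution. It dominates every nonnegative subsolution below $K\nu$, so it is $u_\nu$. In particular $u_\nu$ increases with $\nu$.

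If $v\le K\nu$ is any nonnegative solution, its least $\L$-harmonic majorant is $v+G[v^p]$. This majorant equals $K\sigma$ for some $\sigma\le\nu$. The function $u_\sigma-v\ge0$ is $\L$-subharmonic and lies below $G[v^p]$. Hence $v=u_\sigma$ and $\sigma$ is good. We also see that
\begin{equation}\label{e-least}
\lambda\text{ good and }u_\lambda\le K\nu\quad\Longrightarrow\quad\lambda\le\nu .
\end{equation}

\begin{lemma}\label{l-trace}
Let $u$ be a nonnegative solution of \eqref{PV}.

(i) $\T(u)$ is directed upwards. Consequently $m_u$ satisfies \eqref{R}, and $W[m_u]=\sup_{\lambda\in\T(u)}W[m_\lambda]$.

(ii) If $\lambda$ is finite and good, $B\ge1$ and $u_\lambda\le Bu$, then $\lambda\le B\sigma$ for some $\sigma\in\T(u)$.
\end{lemma}

\begin{proof}
Let $w\ge0$ be a subsolution with $w\le u$ and $w\le K\nu$, where $\nu$ is finite. The solutions in $\Omega_j$ with data $w$ increase to a solution below $u$ and $K\nu$. So $w\le u_\sigma\le K\sigma$ for some $\sigma\in\T(u)$. Take $w=\max\{u_{\lambda_1},u_{\lambda_2}\}$ for (i) and $w=u_\lambda/B$ for (ii), and use \eqref{e-least}.
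\end{proof}

The potential $G[(K\lambda)^p]$ may be large, or infinite, merely because of the behavior of $K\lambda$ far from the support of $\lambda$. The following subsolution ignores that region.

\begin{lemma}\label{l-sub}
Let $\lambda$ be finite, $\eta>0$, and $K\lambda\le\eta h$ outside a measurable set $E$. If $P=G[\one_E(K\lambda)^p]$ is finite, then $u_\lambda\ge K\lambda-\eta h-P$.
\end{lemma}

\begin{proof}
The function $\phi=K\lambda-\eta h-P$ satisfies $\L\phi\ge\one_E(K\lambda)^p\ge\phi_+^p$. By Kato's inequality $\phi_+$ is a subsolution, and it lies below $K\lambda$.
\end{proof}

\begin{lemma}\label{l-good}
If $\lambda$ is carried by $Q\in\D$ and $\E_Q(\lambda)<\infty$, then $\lambda$ is good.
\end{lemma}

\begin{proof}
Let $\eta>0$. By \eqref{e-martin} and \eqref{e-growth}, $K\lambda\le\eta h$ outside $E=MQ$ if $M$ is large. Also $K\lambda\le C\lambda(Q)\omega_Q^{-1}h+C\Psi$, where $\Psi$ is formed with $\mathcal G=\{R:R\subset Q\}$. The denominators in \eqref{e-wolff} are at least $c\,\omega(x,\delta(x))$, so $P$ is finite by Lemma \ref{l-int}. By Lemma \ref{l-sub}, the $\L$-subharmonic function $K\lambda-(u_\lambda+G[u_\lambda^p])-\eta h$ lies below $P$. Hence it is nonpositive. Now let $\eta\to0$.
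\end{proof}

\begin{proposition}\label{p-low}
For every finite measure $\nu$ we have $u_\nu\ge cW[m_\nu]$.
\end{proposition}

\begin{proof}
Fix $x\in\Omega$. The family $\mathcal C=\{Q\in\D:x\in3Q\}$ is closed under taking parents, and its members have side at least $c\delta(x)$. Let $\mathcal F$ be the family of maximal cubes of $\D\setminus\mathcal C$. These cubes partition $\partial\Omega$. There are boundedly many of each size, and $\dist(x,R)\asymp\ell_R$ for $R\in\mathcal F$. If a function $m\ge0$ satisfies $m(Q)\le\sum m(Q')$ for all $Q$, then by \eqref{e-growth}
\begin{equation}\label{e-CF}
\sum_{Q\in\mathcal C}\frac{m(Q)}{\omega_Q}\le\sum_{R\in\mathcal F}m(R)\sum_{Q\supset R}\frac1{\omega_Q}\le C\sum_{R\in\mathcal F}\frac{m(R)}{\omega_R}.
\end{equation}
Thus it suffices to prove that $u_\nu(x)\ge cSh(x)$, where $S=\sum_{R\in\mathcal F}m_\nu(R)/\omega_R$. We may assume $S>0$.

\emph{Choice of a scale.} By \eqref{e-Phi}, $m_\nu(R)/\omega_R\le\chi_R^{-1/(p-1)}$. By (H) these bounds decay geometrically as $\ell_R$ grows. So $S<\infty$, and there is a least $r$ such that the cubes with $\ell_R\le r$ contribute at least $S/2$ to $S$. Let $Q_0\in\mathcal F$ have side $r$. The cubes with $\ell_R\ge r$ also contribute at least $S/2$, and therefore
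\begin{equation}\label{e-scale}
S^{p-1}\chi_{Q_0}\le C.
\end{equation}

\emph{Choice of a measure.} For $R\in\mathcal F$ with $\ell_R\le r$, let $\lambda_R$ be the measure given by Lemma \ref{l-tree}(ii) for the cube $R$. Put $\lambda=\sum\lambda_R\le\nu$. By \eqref{e-martin}, $K\lambda(x)\ge c_0Sh(x)$. The measure $\lambda$ is carried by $CQ_0$, and its mass is at most $CS\omega_{Q_0}$. Hence, for large $M$,
\[
K\lambda\le CM^{-\tau}Sh\quad\text{outside }E=MQ_0 .
\]
We fix $M$, depending only on the data, so that the right side is at most $\eta h$ with $\eta=c_0S/2$.

\emph{The absorption.} By \eqref{e-CF} applied to $\lambda$, we have $K\lambda\le CSh+C\Psi$ in $\Omega$, where $\Psi$ is formed with $\mathcal G=\D\setminus\mathcal C$. If $Q\subset R\in\mathcal F$, then $\omega(x,\ell_Q+\dist(x,Q))\asymp\omega_R$. Lemma \ref{l-int}, \eqref{e-scale} and Lemma \ref{l-tree}(ii) give
\[
G[\one_E(K\lambda)^p](x)\le CS^p\chi_{Q_0}h(x)+Ch(x)\sum_{R\in\mathcal F,\ \ell_R\le r}\frac{\E_R(\lambda_R)}{\omega_R}\le C_0Sh(x).
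\]
Finally apply Lemma \ref{l-sub} to $t\lambda$ and $t\eta$, where $0<t\le1$. We obtain
\[
u_\nu(x)\ge u_{t\lambda}(x)\ge\Big(\frac{c_0t}2-C_0t^p\Big)Sh(x),
\]
and it remains to choose $t$ small.
\end{proof}

\section{Linearization and the upper bound: proof of Theorem \ref{t-general}}\label{s-up}

\begin{proposition}\label{p-up}
For every positive solution $u$ of \eqref{PV} we have $u\le CW[m_u]$.
\end{proposition}

\begin{proof}
The Keller--Osserman estimate in the balls $B_{\delta(x)/2}(x)$ gives $u\le C\delta^{-\beta}$. So the potential of $\widetilde\L=\L-u^{p-1}$ satisfies (V) with a constant independent of $u$. Everything in Section \ref{s-lin} that precedes (H) thus applies to $\widetilde\L$. We mark the corresponding objects with a tilde and write
\[
u=\widetilde K\tilde\nu+c_\infty\tilde h,\qquad e_Q=\tilde h_Q/h_Q,\qquad \tilde\omega_Q=e_Q^2\,\omega_Q .
\]

\emph{Step 1. Reduction to one cube.} Since $\widetilde G\le G$, \eqref{e-green2} shows that
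\begin{equation}\label{e-mono}
\tilde h\le Ce_Qh\quad\text{in }\Omega\cap3Q,\qquad\text{and so}\qquad e_R\le Ce_Q\quad\text{for }R\subset Q.
\end{equation}
If $\Omega$ is unbounded and $x\in3Q$, then
\[
c_\infty\tilde h(x)\le C\,\frac{c_\infty\tilde h_Q}{h_Q}\,h(x)\le C\,\frac{u(x_Q)}{h_Q}\,h(x)\le C\chi_Q^{-\frac1{p-1}}h(x).
\]
By (H) the right side tends to $0$ as $\ell_Q\to\infty$. Hence $c_\infty=0$ in all cases, and \eqref{e-martin} and \eqref{e-mono} give
\[
u(x)\le C\tilde h(x)\sum_{x\in3Q}\frac{\tilde\nu(Q)}{e_Q^2\,\omega_Q}\le Ch(x)\sum_{x\in3Q}\frac{\tilde\nu(Q)}{e_Q\,\omega_Q}.
\]
Fix $Q\in\D$ and put $\lambda=e_Q^{-1}\tilde\nu|_Q$. It suffices to prove that $\lambda(Q)\le Cm_u(Q)$.

\emph{Step 2. The energy of $\lambda$.} For $R\in\D$ let $q_R=\rho_R\,(\tilde\nu(R)/e_R)^{p-1}$. In the ball $B_R$ we have $u\ge c\,\tilde h_R\tilde\nu(R)/\tilde\omega_R$, that is $\ell_R^2u^{p-1}\ge cq_R$.

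For $y\in\partial\Omega$ we have $-\widetilde\L K_y=u^{p-1}K_y$. By the Riesz decomposition,
\begin{equation}\label{e-ky}
k_y:=K_y-\widetilde G[u^{p-1}K_y]\ge0.
\end{equation}
Let $y\in S\in\D$. Evaluate \eqref{e-ky} at $x_S$, and keep only the integrals over the balls $B_R$ with $y\in R\subset S$. By \eqref{e-green2} for $\widetilde\L$ and \eqref{e-martin} for $\L$,
\[
\sum_{y\in R\subset S}\ell_R^n\cdot\frac{\tilde h_R}{\tilde h_S\ell_S^{n-2}}\cdot\frac{q_R}{\ell_R^2}\cdot\frac1{h_R\ell_R^{n-2}}\le\frac C{h_S\ell_S^{n-2}}.
\]
In other words,
\begin{equation}\label{e-carl}
\sum_{y\in R\subset S}e_Rq_R\le Ce_S .
\end{equation}
Now let $y\in Q\cap\partial\Omega$. Sort the cubes $R$ with $y\in R\subset Q$ into classes according to the integer $j$ for which $2^{-j-1}<e_R/e_Q\le2^{-j}$. By \eqref{e-mono} only $j\ge-C$ occur. Take for $S$ in \eqref{e-carl} the largest cube of a class. This shows that the sum of $q_R$ over each class is at most $C$. Therefore
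\[
\sum_{y\in R\subset Q}\rho_R\,\lambda(R)^{p-1}=\sum_{y\in R\subset Q}\Big(\frac{e_R}{e_Q}\Big)^{p-1}q_R\le C\sum_{j\ge-C}2^{-j(p-1)}\le C.
\]
Integrating with respect to $\lambda$ we find
\begin{equation}\label{e-energy}
\E_Q(\lambda)\le C\lambda(Q).
\end{equation}
In particular $\lambda$ is good, by Lemma \ref{l-good}.

\emph{Step 3. We claim that $k_y\le Ce_Q\widetilde K_y$ for $y\in Q\cap\partial\Omega$.} For $y\in R\subset Q$ put $f_R=(h_R|B_R|)^{-1}\one_{B_R}$. By (A1), \eqref{e-green} and \eqref{e-growth},
\[
G[f_R](x)\asymp\frac{h(x)}{\omega(y,|x-y|+\ell_R)}\le CK_y(x).
\]
In the same way $\widetilde G[f_R]\le Ce_R\widetilde K_y\le Ce_Q\widetilde K_y$. By (A3) and the last display, $G[f_R]\to c_yK_y$ pointwise along a sequence of cubes shrinking to $y$, where $c_y\asymp1$. In the resolvent identity
\[
G[f_R]-\widetilde G\big[u^{p-1}G[f_R]\big]=\widetilde G[f_R]
\]
we can pass to the limit by dominated convergence, because $\widetilde G[u^{p-1}K_y]\le K_y$. The left side tends to $c_yk_y$, and the claim follows.

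\emph{Step 4. Comparison of $u_\lambda$ and $u$.} Let $\psi=(u_\lambda-u)_+$. Kato's inequality gives $\L\psi\ge u^{p-1}\psi$, so $\psi$ is $\widetilde\L$-subharmonic. The function
\[
H=\int k_y\,d\lambda(y)=K\lambda-\widetilde G[u^{p-1}K\lambda]
\]
is $\widetilde\L$-harmonic. Since $\psi\le K\lambda$, the difference $\psi-H$ lies below a finite $\widetilde G$-potential. Hence, by Step 3,
\[
\psi\le H\le Ce_Q\widetilde K\lambda=C\widetilde K(\tilde\nu|_Q)\le Cu .
\]
Thus $u_\lambda\le Bu$, with $B\ge1$ depending only on the data. By Lemma \ref{l-trace}(ii), \eqref{e-energy} and Lemma \ref{l-tree}(i), we conclude that $m_u(Q)\ge m_{\lambda/B}(Q)\ge c\lambda(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-general}]
Let $u$ be a positive solution. For $\lambda\in\T(u)$, Proposition \ref{p-low} gives $u\ge u_\lambda\ge cW[m_\lambda]$. By Lemma \ref{l-trace}(i), $m_u$ satisfies \eqref{R} and $u\ge cW[m_u]$. The reverse inequality is Proposition \ref{p-up}.

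Let $\nu$ be finite. The lower bound for $u_\nu$ is Proposition \ref{p-low}. For the upper bound we may assume that $u_\nu\not\equiv0$, so that $u_\nu>0$. By \eqref{e-least}, every $\lambda\in\T(u_\nu)$ satisfies $\lambda\le\nu$. Hence $m_{u_\nu}\le m_\nu$, and Proposition \ref{p-up} applies.
\end{proof}

\section{Solutions with prescribed boundary behavior: proof of Theorems \ref{t-conv}--\ref{t-closed}}\label{s-appl}

We return to \eqref{P}. In terms of $a(Q)=\ell_Q^\kappa m(Q)$ the recursion does not depend on the scale:
\begin{equation}\label{e-a}
a(Q)^{1-p}=\Big(2^\kappa\sum a(Q')\Big)^{1-p}+1.
\end{equation}
In particular $a\le1$, and $a(Q)\ge c\,a(Q')$ for each child $Q'$.

\begin{proof}[Proof of Theorem \ref{t-conv}]
Let $m\not\equiv0$ solve \eqref{R} and let $\bar a=\sup a$. Since $\kappa+n-1=\beta+\alpha_-$, \eqref{e-a} gives $\bar a^{1-p}\ge(2^{\beta+\alpha_-}\bar a)^{1-p}+1$. Hence $\beta+\alpha_->0$, that is $p<p_{KO}$, and
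\begin{equation}\label{e-astar}
a\le a_*:=\big(1-2^{-(\beta+\alpha_-)(p-1)}\big)^{\frac1{p-1}}.
\end{equation}
Conversely, for $p<p_{KO}$ the constant $a_*$ solves \eqref{e-a}.

In view of Theorem \ref{t-main}, it remains to find a solution $u\asymp W[m]$. By \eqref{e-sym}, as $\nu$ runs through the finite multiples of Lebesgue measure on $Q\cap\partial\R^n_+$, the number $\ell_Q^\kappa m_\nu(Q)$ takes every value in $[0,a_*)$. So there is a finite measure $\nu_k$, carried by $I_k=[-2^k,2^k)^n$, such that $m_{\nu_k}=(1-1/k)m$ on the cubes of side $2^{-k}$ in $I_k$. Consider the cubes of side at least $2^{-k}$. By monotonicity of $\Phi_Q$ we have $m_{\nu_k}\le m$ on all of them. By concavity, $m_{\nu_k}\ge(1-1/k)m$ on those contained in $I_k$. Only cubes with $\ell_Q>x_1/2$ contribute to the sums at $x$, and so $W[m_{\nu_k}]\to W[m]$ pointwise.

By the Keller--Osserman estimate a subsequence of $u_{\nu_k}$ converges to a solution $u$. Theorem \ref{t-main}(i) gives $u\asymp W[m]$.
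\end{proof}

\begin{proof}[Proof of Theorem \ref{t-point}]
For $2^{-k}\le t<2^{1-k}$, Theorem \ref{t-main} reads
\[
u(t,\xi)\asymp t^{\alpha_+}\Sigma_k,\qquad\text{where }\Sigma_k=\sum_{j\le k}2^{j(\alpha_++\beta)}a_j(y).
\]
The numbers $a_j(y)$ are bounded, so the terms with $j<0$ have a finite sum. This proves (i). It also proves the sufficiency in (ii), since $\alpha_++\gamma>0$.

Conversely, assume that $\Sigma_k\asymp2^{k(\alpha_++\gamma)}$ for large $k$. The last term of $\Sigma_k$ gives $a_k\le C2^{-k(\beta-\gamma)}$. If $J$ is fixed and large, then $\Sigma_{k+J}-\Sigma_k\ge c2^{k(\alpha_++\gamma)}$. By \eqref{e-a} we have $a_{j+1}\le Ca_j$, so this difference is at most $C_J2^{k(\alpha_++\beta)}a_k$. Hence $a_k\ge c2^{-k(\beta-\gamma)}$.

The final statement is the case $\gamma=\beta$. Indeed the upper bounds are then automatic, and Harnack's inequality extends an estimate on the normal to nontangential cones.
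\end{proof}

\begin{proof}[Proof of Theorem \ref{t-closed}]
Let $g_s$ be the Bessel kernel in $\R^{n-1}$. We use two classical facts, see \cite{HW} and \cite[Sections 2.5 and 4.5]{AH}. For a Borel set $E$, the capacity $C_{s,p'}(E)$ is the supremum of $\lambda(E)^{p'}$ over measures carried by $E$ with $\|g_s*\lambda\|_p\le1$. For measures carried by a unit cube, Wolff's inequality states that
\[
\|g_s*\lambda\|_p^p\asymp\sum_{\ell_R\le1}\ell_R^{(sp'-n+1)(p-1)}\lambda(R)^p .
\]
Since $sp'-n+1=\kappa$, scaling gives
\[
\operatorname{cap}_F(Q):=\sup\{\lambda(Q):\ \lambda\text{ finite, carried by }F\cap Q,\ \E_Q(\lambda)\le\lambda(Q)\}\asymp\ell_Q^{-\kappa}\,C_{s,p'}\big(\ell_Q^{-1}(F\cap Q)\big).
\]
Thus $W_F\asymp W[\operatorname{cap}_F]$.

(i) The solutions $u_\nu$, with $\nu$ finite and carried by $F$, form a directed and locally bounded family. Their supremum $u_F$ is a solution. By Lemma \ref{l-tree}, $\sup_\nu m_\nu\asymp\operatorname{cap}_F$. So $u_F\asymp W_F$ by Theorem \ref{t-main}(i).

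Let $u$ be as in the statement, and let $Q\in\D$ have closure disjoint from $F$. For $R\subset Q$, Theorem \ref{t-main} and $\alpha_++\alpha_-=1$ give
\[
m_u(R)\le C\ell_R^{n-2+\alpha_+}u(x_R)=o(\ell_R^{n-1}),
\]
uniformly as $\ell_R\to0$. Since $m_u(Q)$ is at most the sum of $m_u(R)$ over the subcubes of any given size, $m_u(Q)=0$. Hence, for $\nu\in\T(u)$ and any cube, the measure $\lambda$ of Lemma \ref{l-tree}(ii) is carried by $F$. It follows that $m_u\le\operatorname{cap}_F$, and so $u\le CW_F$.

(ii) A cube that contributes to $W_F(x)$ meets $F$, so it has side at least $c\dist(x,F)$. Therefore $W_F$ always satisfies the upper bound in \eqref{e-BMM}.

Suppose that the infimum is positive. Let $r=\dist(x,F)=|x-y|$ with $y\in F$. The set $F\cap B_r(y)$ is covered by boundedly many cubes $Q\in\D$ that meet it and have $2r<\ell_Q\le4r$. Each of them satisfies $x\in3Q$. By subadditivity of the capacity, one of them contributes at least $cx_1^{\alpha_+}r^{-\alpha_+-\beta}$ to $W_F(x)$. So $u_F$ satisfies \eqref{e-BMM}.

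Conversely, let $u$ satisfy \eqref{e-BMM}. By (i), $W_F(t,\xi)\ge ct^{-\beta}$ for all $y=(0,\xi)\in F$ and $t>0$. The cubes with $\ell_Q>Jt$ contribute at most $CJ^{-\alpha_+-\beta}t^{-\beta}$. So for a fixed large $J$ there is a cube with $y\in3Q$, $t/2<\ell_Q\le Jt$ and $C_{s,p'}(\ell_Q^{-1}(F\cap Q))\ge c$. It lies in $B_r(y)$, where $r=3\sqrt n\,Jt$. A dilation by a bounded factor changes the capacity by a bounded factor. As $t$ is arbitrary, the infimum is positive.
\end{proof}

\end{document}
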